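\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Extension over non-reduced bases]{Extension of Pluricanonical Forms over Non-reduced Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30 14D15 32L10}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bl}{{\mathbb L}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\theoremstyle{remark}
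\newtheorem*{rmk}{\sc Remark}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex projective variety with canonical singularities, and let $A$ be a local Artinian $\C$-algebra with residue field $A/\fm=\C$. A \emph{deformation} of $X$ over $A$ is a flat $A$-scheme $\cx$ with closed fiber $X$. This paper asks whether the sections of $mK_X$ extend to $\cx$.

If $X$ is instead a fiber of a projective family over a smooth curve, the sections do extend. This is the invariance of plurigenera, proved by Siu \cite{s-98,s-02} for smooth $X$, by Kawamata \cite{ka} for $X$ of general type, and by Takayama \cite{tak-07} in general. The proofs led to the extension theorems for twisted forms of Takayama \cite{tak-06}, P\u aun \cite{p}, Claudon \cite{c} and Varolin \cite{v}, and smooth K\"ahler families have recently been treated in \cite{lpwz,hl}. These results control direct images of pluricanonical sheaves over a reduced base.

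Hilbert schemes and Kuranishi spaces, however, are often non-reduced, and over them local freeness and base change depend on the Artinian question. Two facts suggest a positive answer. For $m=1$ it follows from Hodge theory \cite{dj}. For $m\ge 2$, Levine \cite{l-83,l-85} and Cao and P\u aun \cite{cp} have shown how to extend sections one order at a time, under additional hypotheses.

Our main result is that the answer is negative, and that finite generation of the canonical ring fails as well. We write $\omega_\cx^{[m]}$ for the relative pluricanonical sheaves. They are always flat over $A$ and restrict to $\co_X(mK_X)$ (see Section \ref{sheaves}), so the failure is not caused by their local behavior. Put
\[
R(X)=\bigoplus_{m\ge0}H^0(X,mK_X)\quad\text{and}\quad R(\cx)=\bigoplus_{m\ge 0}H^0(\cx,\omega_\cx^{[m]}).
\]

\begin{thm}\label{main}
There exist $n$-dimensional projective varieties $X$ and projective deformations $\cx$ of each of the following kinds.
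\begin{enumerate}
\item[(C)] For every $n\ge3$: $X$ is of general type with canonical hypersurface singularities, and $A=\C[t]/(t^{n-1})$. For every $m\ge2$ some section of $mK_X$ does not extend, even modulo $t^2$. The ring $R(\cx)$ is not finitely generated.
\item[(T)] For every $n\ge4$: $X$ is of general type with terminal singularities, and $A=\C[t]/(t^2)$. For every $m\ge5$ some section of $mK_X$ does not extend. The ring $R(\cx)$ is not finitely generated.
\item[(K)] For every $n\ge5$: $X$ has canonical singularities, $H^0(X,2K_X)\ne0$, and $A=\C[t]/(t^2)$. No non-zero section of $mK_X$ extends, for any $m\ge1$.
\end{enumerate}
\end{thm}

\begin{rmk}
Thus neither the invariance of plurigenera nor the finite generation theorem of \cite{bchm} holds over the dual numbers for the singularities of the minimal model program. In (C) the flip of a single curve already fails to exist over $A$. By \cite{tak-07}, none of these deformations is induced from a projective family over a smooth curve.
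\end{rmk}

In the positive direction, we prove that every deformation of a good minimal model has the extension property. We allow a Kawamata log terminal (klt) twist, as in \cite{tak-06,v}.

\begin{thm}\label{ext-thm}
Let $X$ be a projective variety with canonical singularities, $\cx$ any deformation of $X$ over $A$, and $\ce$ a line bundle on $\cx$ with restriction $E$ to $X$. Assume the following.
\begin{enumerate}
\item[(i)] For some $r>0$ there is a section $\sigma\in H^0(\cx,\ce^r)$, non-zero on $X$, such that $(X,\Delta)$ is klt, where $\Delta=\frac1r\dv(\sigma|X)$.
\item[(ii)] $K_X+E$ is semiample.
\end{enumerate}
Then for all $m\ge1$ and $q\ge0$ the $A$-module $H^q(\cx,\omega_\cx^{[m]}\tensor\ce^m)$ is free, and its reduction modulo $\fm$ is $H^q(X,m(K_X+E))$. In particular, every section of $m(K_X+E)$ extends.
\end{thm}

\begin{rmk}
The untwisted case is $\ce=\co_\cx$, $\sigma=1$. In the twisted case, hypothesis (ii) cannot be dropped even for smooth surfaces (Proposition \ref{surface}).
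\end{rmk}

In Section \ref{mmp-section} we combine Theorem \ref{ext-thm} with the minimal model program. Only one kind of step can obstruct extension, namely a flip whose flipped locus has codimension $2$ (Theorem \ref{mmp-thm}). One consequence is the following.

\begin{cor}\label{movable}
Suppose that $X$ is either a projective surface with canonical singularities, or a projective manifold of general type for which some non-empty system $|kK_X|$, $k>0$, has no fixed component. Then all pluricanonical forms on $X$ extend to every deformation over $A$.
\end{cor}

So the bound $n\ge3$ in (C) is optimal. One case is left open. If $X$ is smooth, pluricanonical forms always extend to first order (Proposition \ref{first}), but we do not know whether they always extend over an arbitrary $A$.

\medskip

Let us describe the proofs. The examples are hypersurfaces in weighted projective bundles over $\mathbb P^1$. We deform the bundle by the regluing that turns the Hirzebruch surface $\mathbb F_2$ into $\mathbb P^1\times\mathbb P^1$, and in doing so we destroy a curve on which $K_X$ is negative. This regluing is the familiar reason why log plurigenera can jump for klt pairs; compare \cite{dfh}. Over a curve, such a jump forces a singularity that is worse than canonical. The new observation is that a monomial such as $xz^2$, which survives the regluing only to finite order, is enough to make the singularities canonical while the obstruction persists.

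The proof of Theorem \ref{ext-thm} starts from Levine's idea of extracting a root of the section to be extended. Levine treats smooth fibers and differentiates along the base. We use no derivatives, and instead pair the obstruction with topological cohomology classes, which lift to every deformation. This is what allows singular fibers and an arbitrary $A$. The use of topological classes to prove freeness is due to Du Bois and Jarraud \cite{dj}, and their use on cyclic covers follows Esnault and Viehweg \cite{ev} and Koll\'ar \cite{k-95}. Running a minimal model program on the central fiber and deforming its steps is the method of Koll\'ar and Mori \cite{km-92}, Koll\'ar \cite{k-21}, and Hu and Liu \cite{hl}.

\tableofcontents

\section{Birational corollaries of Theorem \ref{ext-thm}}\label{mmp-section}

\subsection{Pluricanonical sheaves of a deformation}\label{sheaves}

The following lemma is well known (cf. \cite{sch} and \cite[11.4]{km-92}).

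\begin{lem}\label{push}
Let $h:Y\to Y'$ be a morphism of varieties, and let $\cf$ be an $A$-flat coherent sheaf on a deformation of $Y$, with restriction $F$ to $Y$. If $R^1h_*F=0$, then $h_*\cf$ is flat over $A$ and $h_*\cf\tensor_A\C=h_*F$.
\end{lem}

\begin{proof}
For a finite $A$-module $M$, the sheaf $\cf\tensor_AM$ has a finite filtration with quotients $F$, so its $R^1h_*$ vanishes. The functor $M\mapsto h_*(\cf\tensor_AM)$ is therefore exact. A free presentation of $M$ identifies it with $M\mapsto h_*\cf\tensor_AM$.
\end{proof}

In particular, if $h_*\co_Y=\co_{Y'}$ and $R^1h_*\co_Y=0$, then the direct image of the structure sheaf of a deformation of $Y$ defines a deformation of $Y'$.

Now let $X$ have canonical singularities. The complement of its Gorenstein locus $j:X^\circ\hookrightarrow X$ has codimension at least $3$. Moreover, $\co_X(D)$ is Cohen--Macaulay for every $\Q$-Cartier Weil divisor $D$ \cite[Corollary 5.25]{km-98}. Hence $R^1j_*\co_{X^\circ}(mK_X)=0$, and by Lemma \ref{push} the sheaves
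\[
\omega_\cx^{[m]}:=j_*\big(\omega_{\cx^\circ/A}^{\tensor m}\big),\qquad m\in\Z,
\]
are flat over $A$ and restrict to $\co_X(mK_X)$. Their sections extend uniquely across closed sets of codimension at least $2$, and $\omega_\cx:=\omega_\cx^{[1]}$ is the relative dualizing sheaf.

\subsection{The steps of the minimal model program}

\begin{d-thm}\label{mmp-thm}
Let $X$ be a $\Q$-factorial projective variety with canonical singularities, and let
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l
\]
be a minimal model program with $K_{X_l}$ semiample. Assume that for each flip $X_i\dashrightarrow X_{i+1}$, the flipped locus has codimension at least $3$ in $X_{i+1}$. Then for every deformation $\cx$ the map $R(\cx)\to R(X)$ is surjective.
\end{d-thm}

\begin{proof}[Proof of Theorem \ref{mmp-thm} from Theorem \ref{ext-thm}]
By induction on $l$, it suffices to find a deformation $\cx_1$ of $X_1$ and an isomorphism $R(\cx)=R(\cx_1)$ compatible with $R(X)=R(X_1)$.

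Suppose that the first step is a flip, and let $U$ be the common open subset of $X$ and $X_1$. Since $X_1$ is Cohen--Macaulay and $X_1-U$ has codimension at least $3$, Lemma \ref{push} extends $\cx|U$ to a deformation $\cx_1$ of $X_1$. Both canonical rings can be computed on $U$, so they agree.

Suppose next that the first step is a contraction $h:X\to X_1$ of a prime divisor $P$. Both varieties have rational singularities, so $R^1h_*\co_X=0$, and Lemma \ref{push} gives $\cx_1$. Sections of $\omega_{\cx_1}^{[m]}$ are the same as sections of $\omega_\cx^{[m]}$ over $X-P$, and we must show that these have no poles along $P$. The sheaf of polar parts has an exhaustive increasing filtration whose quotients are of the form
\[
\co_X(D)/\co_X(D-P),\qquad D=mK_X+kP,\quad k\ge1.
\]
Such a quotient is a torsion-free $\co_P$-module. If it had a non-zero section, a suitable power of that section would be a non-zero section of a line bundle $\co_X(dD)|P$ with $d>0$. This is impossible, because $P$ is covered by curves on which both $K_X$ and $P$ are negative.
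\end{proof}

\begin{proof}[Proof of Corollary \ref{movable}]
A surface with canonical singularities is $\Q$-factorial. If it has a non-zero pluricanonical form, then its minimal model program consists of divisorial contractions and ends with a semiample canonical divisor.

In the second case there is a program ending with $K_{X_l}$ nef and big \cite{bchm}, hence semiample. It contracts no divisor, since a contracted divisor would be a fixed component of $|kK_X|$. Every exceptional divisor over the manifold $X$ has discrepancy at least $1$. Discrepancies do not decrease under a flip, and they increase strictly for divisors centered in the flipped locus \cite[Lemma 3.38]{km-98}. So every divisor centered in a flipped locus has discrepancy greater than $1$. But the $X_i$ are terminal, hence smooth in codimension $2$, and blowing up a subvariety of codimension $2$ gives a divisor of discrepancy $1$. Thus Theorem \ref{mmp-thm} applies.
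\end{proof}

\begin{rmk}
The hypothesis on flips was used only to construct $\cx_1$. For terminal threefolds, flips deform by \cite[Theorem 11.7]{km-92}. This is why (T) begins in dimension $4$.
\end{rmk}

\section{Infinitesimal extension}\label{ext-section}

In this section we prove Theorem \ref{ext-thm}. Let $n=\dim X\ge1$. By GAGA we may compute coherent cohomology in the analytic topology. For a $\Q$-Cartier Weil divisor $L$, the sheaf $\co_X(-L)$ is Cohen--Macaulay. Serre duality \cite[Theorem 5.71]{km-98} therefore gives a perfect pairing
\begin{equation}\label{serre}
\langle\ ,\ \rangle:H^{n-i}(X,K_X+L)\times H^i(X,-L)\to H^n(X,K_X)=\C.
\end{equation}

\subsection{Topological classes}

Suppose that $N\ge2$, that $NL$ is Cartier, and that $\lambda$ is a non-zero section of $NL$. Let $V$ be the open set on which $L$ is Cartier and $\lambda$ does not vanish. The local branches of $\lambda^{-1/N}$ span a local system of rank $1$ on $V$. We write $\bl$ for its extension by zero to $X$, and
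\[
\iota:\bl\to\co_X(-L)
\]
for the inclusion. The next lemma is a version of the surjectivity statements in \cite{ev,k-95}.

\begin{lem}\label{top}
If $(X,\frac1N\dv\lambda)$ is klt, then $\iota:H^i(X,\bl)\to H^i(X,-L)$ is surjective for all $i$.
\end{lem}

\begin{proof}
Let $\pi:Y\to X$ be the normalized cyclic cover defined by $\lambda^{1/N}$. It may be disconnected. Let $\tilde Y\to Y$ be an equivariant resolution and $p:\tilde Y\to X$ the composite map. The coefficients of $\frac1N\dv\lambda$ are less than $1$, so $\co_X(-L)$ is an eigensheaf $(\pi_*\co_Y)^\chi$ for the action of $\Z/N$.

We claim that $(\pi_*\C_Y)^\chi=\bl$. Indeed, the group is transitive on the fibers of $\pi$. A non-zero germ of $(\pi_*\C_Y)^\chi$ is therefore a germ $f$ of $\co_X(-L)$ such that $f^N\lambda$ is a non-zero constant. Such germs exist exactly at the points of $V$.

By Du Bois \cite{db}, the map $H^i(Y,\co_Y)\to H^i(\tilde Y,\co_{\tilde Y})$ factors through a group $\mathbb H^i(Y,\underline\Omega^0_Y)$ onto which $H^i(Y,\C)$ surjects. Hence $H^i(Y,\C)$ and $H^i(Y,\co_Y)$ have the same image in $H^i(\tilde Y,\co_{\tilde Y})$. Passing to $\chi$-eigenspaces, we are reduced to showing that
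\[
H^i(X,-L)\to H^i(\tilde Y,\co_{\tilde Y}),\qquad\beta\mapsto\tilde\beta,
\]
is injective.

If $f$ is a local section of $K_X+L$, the klt condition says that the form $f\lambda^{-1/N}$ is locally square integrable. It is therefore holomorphic on $\tilde Y$, and we get a map $\co_X(K_X+L)\to p_*\omega_{\tilde Y}$. Given $\beta\ne0$, choose $\alpha$ with $\langle\alpha,\beta\rangle\ne0$, and let $\tilde\alpha$ be its image in $H^{n-i}(\tilde Y,\omega_{\tilde Y})$. The trace of $\tilde\alpha\cup\tilde\beta$ is $N\langle\alpha,\beta\rangle$, so $\tilde\beta\ne0$.
\end{proof}

\begin{rmk}
Let $\cg$ be an $A$-flat coherent sheaf on $\cx$ that restricts to $\co_X(-L)$. Then $\cg$ is invertible on $V$. The group $1+\fm\co_\cx$ is uniquely divisible. So if $\lambda'$ is a section of $\cg^{-N}$ lifting $\lambda$ over $V\cap U$, where $U$ is open, then each branch of $\lambda^{-1/N}$ lifts to a unique branch of $(\lambda')^{-1/N}$. Thus $\lambda'$ determines a lift $\bl|U\to\cg|U$ of $\iota$.
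\end{rmk}

\subsection{An extension theorem of Levine type}

Assume hypothesis (i) of Theorem \ref{ext-thm}, and put
\[
\cf_m=\omega_\cx^{[m]}\tensor\ce^m,\qquad\cg_m=\omega_\cx^{[1-m]}\tensor\ce^{-m},\qquad L_m=(m-1)K_X+mE.
\]
The sheaves $\cf_m$ and $\cg_m$ are flat over $A$ and restrict to $\co_X(K_X+L_m)$ and $\co_X(-L_m)$. Multiplication gives a pairing $\cf_m\tensor\cg_m\to\omega_\cx$. We also have the trace $H^n(\cx,\omega_\cx)\to A$, which reduces modulo $\fm$ to the trace of $X$.

\subsubsection{Extension of one section}

\begin{prop}\label{levine}
Let $M\ge2$ be such that $MK_X$ is Cartier, and let $s$ be a non-zero section of $M(K_X+E)$. If $(X,\Delta+\frac{M-1}M\dv s)$ is klt, then $s$ extends to a section of $\cf_M$.
\end{prop}

\begin{proof}
We use induction on the length of $A$, the case $A=\C$ being trivial. Choose $0\ne\tau\in\fm$ with $\tau\fm=0$, and an extension of $s$ over $A/(\tau)$. Lift this extension to sections $s_i$ of $\cf_M$ on the members $U_i$ of an open cover. By flatness,
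\[
s_j-s_i=\tau\,o_{ij},
\]
where $(o_{ij})$ is a cocycle with values in $\co_X(K_X+L_M)$. We must show that its class $o$ vanishes.

Take
\[
L=L_M,\qquad N=rM,\qquad\lambda=s^{r(M-1)}(\sigma|X)^M.
\]
Then $\frac1N\dv\lambda=\Delta+\frac{M-1}M\dv s$, so Lemma \ref{top} applies. Note that $s$ has no zeros on $V$. By the remark above, the section $s_i^{r(M-1)}\sigma^M$ defines a lift $\iota_i:\bl\to\cg_M$ of $\iota$ over $U_i$. On $V\cap U_i\cap U_j$ we have
\[
\iota_j=(s_j/s_i)^{-(M-1)/M}\iota_i .
\]
Consider the $\C$-linear maps $\psi_i=s_i\iota_i:\bl\to\omega_\cx$ over $U_i$. They satisfy $\psi_j=(s_j/s_i)^{1/M}\psi_i$. Since $s_j/s_i=1+\tau o_{ij}/s$ and $\tau\fm=0$, this means that
\begin{equation}\label{key}
\psi_j-\psi_i=\frac\tau M\,o_{ij}\,\iota .
\end{equation}
So the cocycle $(\tau o_{ij}\iota)$ is a coboundary in the sheaf $\mathcal Hom_\C(\bl,\omega_\cx)$. Its cup product with any $\gamma\in H^{n-1}(X,\bl)$ therefore vanishes in $H^n(\cx,\omega_\cx)$. Applying the trace, we get
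\[
\tau\,\langle o,\iota(\gamma)\rangle=0\quad\text{in }A.
\]
Hence the complex number $\langle o,\iota(\gamma)\rangle$ is zero for every $\gamma$. By Lemma \ref{top} and \eqref{serre}, $o=0$.
\end{proof}

\subsubsection{Freeness of cohomology}

\begin{proof}[Conclusion of the proof of Theorem \ref{ext-thm}]
Fix $m\ge1$. Choose $M>m$ such that $M(K_X+E)$ is Cartier and globally generated, and let $s$ be a general section. By Bertini's theorem on a log resolution, $(X,\Delta+c\dv s)$ is klt for $0\le c<1$. Proposition \ref{levine} extends $s$ to a section $\tilde s$ of $\cf_M$.

Now take $L=L_m$, $N=rM$ and $\lambda=s^{r(m-1)}(\sigma|X)^M$. Then $\frac1N\dv\lambda=\Delta+\frac{m-1}M\dv s$, so Lemma \ref{top} applies again. This time $\lambda$ has the global lift $\tilde s^{\,r(m-1)}\sigma^M$, so $\iota$ factors through $\cg_m$. It follows that
\[
H^i(\cx,\cg_m)\to H^i(X,-L_m)
\]
is surjective for all $i$. By cohomology and base change, $R\Gamma(\cx,\cg_m)$ is represented by a bounded complex of finite free $A$-modules with zero differentials.

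The pairing and the trace define a morphism of perfect complexes
\[
R\Gamma(\cx,\cf_m)\to R\mathrm{Hom}_A\big(R\Gamma(\cx,\cg_m),A\big)[-n].
\]
By \eqref{serre} it is a quasi-isomorphism modulo $\fm$, and so it is a quasi-isomorphism. Thus $R\Gamma(\cx,\cf_m)$ is also represented by a complex of free modules with zero differentials. This is the assertion of the theorem.
\end{proof}

\subsection{First order extension on manifolds}

The following statement is the first step of the method of \cite{l-83,cp}, and we claim no novelty for it. It shows that the first order deformations in Theorem \ref{main} cannot be lifted to any resolution.

\begin{prop}\label{first}
If $X$ is smooth and $A=\C[t]/(t^2)$, then every $s\in H^0(X,mK_X)$ extends.
\end{prop}

\begin{proof}
The deformation is given by a cocycle of vector fields $\xi_{ij}$, and the obstruction is the class of the Lie derivatives $\mathcal L_{\xi_{ij}}s$. Assume $s\neq0$, and let $p:\tilde Y\to X$ be a resolution of the cyclic cover on which $\theta=s^{1/m}$ is a section of $p^*K_X$. The contractions $\xi_{ij}\lrcorner\,\theta$ are sections of $p^*\Omega_X^{n-1}$, hence holomorphic $(n-1)$-forms on $\tilde Y$. By Hodge theory, $d:H^1(\tilde Y,\Omega^{n-1})\to H^1(\tilde Y,\Omega^n)$ is zero. Thus
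\[
\mathcal L_{\xi_{ij}}\theta=d(\xi_{ij}\lrcorner\,\theta)=\alpha_j-\alpha_i
\]
for holomorphic $n$-forms $\alpha_i$ on $p^{-1}(U_i)$. Multiplying by $\theta^{m-1}$ and taking the trace to $X$, we see that $(\mathcal L_{\xi_{ij}}s)$ is a coboundary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{last-section}

The three examples come from one construction. We first describe it in general, and then specify the degrees.

\subsection{Regluing a weighted projective bundle}

Let $S$ be a $\Z^2$-graded polynomial ring in variables $x_1,x_2$ of degree $(1,0)$ and further \emph{fiber variables}, one of which is called $z$. The second degree of a fiber variable, called its \emph{weight}, is $1$ or $2$. If weight $2$ occurs, we assume that at least three variables have weight $1$.

Let $\widehat P\subset\Spec S$ be the open set on which some $x_i$ and some fiber variable are non-zero. Then $P=\widehat P/(\C^*)^2$ is a weighted projective bundle over $\mathbb P^1$, and in particular a $\Q$-factorial projective toric variety. It is singular only where all the variables of weight $1$ vanish. There it is transversally $\C^d/\pm1$ with $d\ge3$, so $P$ is terminal.

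Fix a monomial $e$ that involves none of $x_1,x_2,z$ and satisfies $\deg e=\deg(x_1x_2z)$. Let $A=\C[t]/(t^N)$ with $N\ge2$. Define a graded automorphism $\gamma$ of $S_{x_1x_2}\tensor A$ by fixing the other variables and setting
\[
\gamma(z)=z+\frac{t\,e}{x_1x_2}.
\]
A \emph{lift} of a homogeneous $f\in S$ is a pair of elements $f_i\in S_{x_i}\tensor A$, $i=1,2$, of the same degree as $f$, such that $f_i\equiv f$ modulo $t$ and $\gamma(f_1)=f_2$. Call a monomial with exponents $a_1,a_2,c$ in $x_1,x_2,z$ \emph{admissible} if
\[
a_1+a_2\ge c\quad\text{or}\quad\max(a_1,a_2)\ge N-1.
\]

\begin{lem}\label{lift}
Every admissible monomial has a lift.
\end{lem}

\begin{proof}
Lifts can be multiplied, and every variable other than $z$ lifts to itself. The pairs
\[
(x_1z,\ x_1z+te/x_2)\quad\text{and}\quad(x_2z-te/x_1,\ x_2z)
\]
lift $x_1z$ and $x_2z$. This settles the case $a_1+a_2\ge c$. If $x_1^{N-1}$ divides $f$, then
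\[
\gamma(f)=\sum_{j<N}\frac1{j!}\Big(\frac{te}{x_1x_2}\Big)^j\partial_z^jf
\]
has no pole along $x_1=0$, so $(f,\gamma(f))$ is a lift. The case of $x_2^{N-1}$ is symmetric.
\end{proof}

Fix a degree $\delta$ such that $\co_P(\delta)$ is invertible. Let $g$ be a general linear combination of the admissible monomials of degree $\delta$, let $\fb\subset\co_P$ be their base ideal, and put
\[
X=\{g=0\}\subset P,\qquad G=g|_{x_1=x_2=0}.
\]
By the definition of admissibility, \emph{$G$ does not involve $z$}. In each example there are at least four fiber variables, and the monomials we list show at once that
\begin{enumerate}
\item[(a)] the base locus has codimension at least $3$ in $P$,
\item[(b)] the rational map given by the linear system has image of dimension at least $2$, and
\item[(c)] $G$ has at least two terms.
\end{enumerate}

By (a), (b) and Bertini's theorem, $X$ is irreducible and regular in codimension $1$. It is Cohen--Macaulay, hence normal, and $S/(g)$ is a domain. By adjunction, $K_X$ has degree
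\[
\kappa=\delta-\sum\deg(\text{variables}).
\]
The ring $S/(g)$ is Cohen--Macaulay, and by (c) the complement of $\widehat P$ in its spectrum has codimension $2$. Hence
\[
H^0(X,mK_X)=(S/(g))_{m\kappa}.
\]

Choose a lift $(g_1,g_2)$ of $g$. Glue the hypersurfaces
\[
\{g_i=0\}\subset(\widehat P\cap\{x_i\ne0\})\times\Spec A,\qquad i=1,2,
\]
by means of $\gamma$, and divide by $(\C^*)^2$. The result is a deformation $\cx$ of $X$. It is flat because $g$ is a non-zero divisor and rings of invariants are direct summands. It is projective because $\gamma$ is graded, so that every line bundle on $P$ induces one on $\cx$.

The Jacobian determinant of $\gamma$ is $1$. So the Poincar\'e residues of the standard volume form along $g_1$ and $g_2$ agree, and they identify the sections of $\omega_\cx^{[m]}$ with functions of degree $m\kappa$. The locus where all fiber variables vanish has codimension at least $2$ in each hypersurface. Therefore
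\begin{equation}\label{charts}
H^0(\cx\cap\{x_i\ne0\},\omega_\cx^{[m]})=\big((S_{x_i}\tensor A)/(g_i)\big)_{m\kappa}.
\end{equation}

\subsection{The obstruction}

\begin{lem}\label{obs}
Let $s\in S_{m\kappa}$. If the section of $mK_X$ defined by $s$ extends modulo $t^2$, then $G$ divides $(e\,\partial_zs)|_{x_1=x_2=0}$.
\end{lem}

\begin{proof}
We work modulo $t^2$. By \eqref{charts}, the extension is represented on $\{x_i\ne0\}$ by $s+tb_i$ with $b_i\in S_{x_i}$. The two representatives agree on the overlap, so
\[
\gamma(s+tb_1)-(s+tb_2)=t\Big(\frac{e\,\partial_zs}{x_1x_2}+b_1-b_2\Big)
\]
is a multiple of $g_2$. The cofactor vanishes modulo $t$. Hence, in the module $Q=S_{x_1x_2}/(S_{x_1}+S_{x_2})$, we have
\begin{equation}\label{inQ}
\frac{e\,\partial_zs}{x_1x_2}=gh\quad\text{for some }h\in Q.
\end{equation}
As a module over the ring of fiber variables, $Q$ is free with basis $x_1^{-a}x_2^{-b}$, $a,b\ge1$. Grade it by $a+b$. The left side of \eqref{inQ} has degree $2$, with coefficient $(e\,\partial_zs)|_{x_1=x_2=0}$. If $h=0$ we are done. Otherwise the part of $gh$ of highest degree is $G$ times the part of $h$ of highest degree, and this product is non-zero. So $h$ has degree $2$, and the lemma follows.
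\end{proof}

Let $R'\subset R(X)$ be the image of $R(\cx)$.

\begin{prop}\label{crit}
Let $w\in S_{m\kappa}$ be a monomial that involves $z$, but neither $x_1$ nor $x_2$.
\begin{enumerate}
\item[(i)] The section $w$ of $mK_X$ does not extend modulo $t^2$.
\item[(ii)] Suppose also that some monomial $f\in S_{d\kappa}$, $d>0$, involves every variable. Then $X$ is of general type, and $R(\cx)$ is not finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
By (c), we can give non-zero values to the fiber variables other than $z$ in such a way that $G$ vanishes. Together with $x_1=x_2=0$, this substitution defines a homomorphism
\[
\phi:S/(g)\to\C[z]
\]
with $\phi(e)\in\C^*$. By Lemma \ref{obs}, $\phi(s)$ is constant whenever $s$ extends modulo $t^2$. Since $\phi(w)$ is not constant, we obtain (i). We also obtain $\phi(R')=\C$.

For (ii), note that a high power of $f$ is divisible by a monomial of ample degree. As $X$ lies in no toric divisor, $K_X$ is big.

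By Lemma \ref{lift}, $f^{N-1}R(X)\subset R'$. This set is an ideal of $R'$, and it is isomorphic to $R(X)$ as an $R'$-module. If $R(\cx)$ were finitely generated, then $R'$ would be Noetherian and $R(X)$ would be a finite $R'$-module. So $w$ would be integral over $R'$, and $\phi(w)$ would be algebraic over $\C$. This is a contradiction.
\end{proof}

\subsection{The singularities}

For the valuation $v$ of a toric prime divisor over $P$, let $a(v)$ denote its log discrepancy. In a chart $\C^d$ or $\C^d/\pm1$ of $P$, the valuation is monomial, and $a(v)$ is the sum of its values on the coordinates.

\begin{lem}\label{sing}
Suppose that $a(v)-v(\fb)\ge1$ for every such $v$ centered in the base locus. Then $X$ is canonical. If the inequality is always strict, then $X$ is terminal.
\end{lem}

\begin{proof}
Let $\mu:\tilde P\to P$ be a toric resolution on which the monomial ideal $\fb$ becomes invertible. The strict transform $\tilde X$ is a general member of a free linear system, so it is smooth. We have
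\[
K_{\tilde P}+\tilde X=\mu^*(K_P+X)+\sum\big(a(v)-v(\fb)-1\big)F_v ,
\]
where the sum runs over the exceptional divisors $F_v$. Their union is the exceptional locus, because $P$ is $\Q$-factorial. If $v$ is not centered in the base locus, then $v(\fb)=0$, and $a(v)>1$ since $P$ is terminal. The lemma follows by restricting to $\tilde X$.
\end{proof}

\subsection{Conclusion of the proof}

In each example the base locus is contained in the set $B$ on which $z$ and all the variables $y_j$ vanish. For $v$ centered in $B$ we write
\[
\beta_j=v(y_j)>0,\qquad\zeta=v(z)>0.
\]

\subsubsection{The example (C)}

Put $k=n-1\ge2$ and $N=k$. We take the degrees
\[
\begin{array}{c|c|c|c}
x_1,x_2&u&y_1,\dots,y_k&z\\ \hline
(1,0)&(0,1)&(-1,1)&(-2,1)
\end{array}
\]
together with $e=u$ and $\delta=(-k-1,k+3)$. Then $P$ is smooth of dimension $n+1$, and $\kappa=(-1,1)$.

Multiply any $k+1$ of the monomials $y_j$, $x_iz$ by any two of the monomials $u$, $x_iy_j$, $x_i^2z$, with repetitions allowed. The product is admissible of degree $\delta$. The monomials in the second list have no common zero on $P$, so $\fb\supset(y_1,\dots,y_k,z)^{k+1}$. The monomials
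\[
u^3x_1^{k-1}z^k\quad\text{and}\quad u^3x_2^{k-1}z^k
\]
are also admissible of degree $\delta$, so $z^k\in\fb$ near the curve $B$.

Let $\nu=\min(\beta_1,\dots,\beta_k,\zeta)$, a positive integer. If $\zeta=\nu$, then $a(v)\ge(k+1)\nu$ and $v(\fb)\le k\nu$. If $\zeta>\nu$, then $a(v)\ge(k+1)\nu+1$ and $v(\fb)\le(k+1)\nu$. By Lemma \ref{sing}, $X$ is canonical.

The monomials $y_j$ and $x_iz$ have degree $\kappa$, and $uz$ has degree $2\kappa$. Their product involves every variable. Proposition \ref{crit}, with $w=uzy_1^{m-2}$, proves (C).

\begin{rmk}
The system $|\co_P(0,1)|$ contracts only the curve $B$, and $K_X\cdot B=-1$. Its sections lift to $\cx$ by Lemma \ref{lift}. The proofs of Lemma \ref{obs} and Proposition \ref{crit} remain valid after inverting $u$. So the relative canonical algebra of the deformed contraction is not finitely generated, and there is no flip over $A$.
\end{rmk}

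\subsubsection{The example (T)}

Let $N=2$. We take the degrees
\[
\begin{array}{c|c|c|c|c|c}
x_1,x_2&u&y_1&y_2&y_3&z\\ \hline
(1,0)&(1,2)&(-1,1)&(0,1)&(0,2)&(-2,1)
\end{array}
\]
together with $e=y_2$ and $\delta=(0,8)$. Then $\dim X=4$ and $\kappa=(0,1)$. The admissible monomials of degree $\delta$ include
\[
(x_iy_1)^8,\quad y_2^8,\quad y_3^4,\quad(x_i^2z)^8,\quad u^2y_1^2y_3,\quad u^3x_iz^2 .
\]
So the base locus lies in the curve $B$, and near $B$ the ideal $\fb$ contains $y_1^2y_3$ and $z^2$.

The charts $\{x_iu\ne0\}$ cover $B$. Each is the quotient of $\C^5$ by the involution that changes the signs of $y_1,y_2,z$. Thus $\beta_3$ is an integer, while $\beta_1,\beta_2,\zeta$ lie either all in $\Z$ or all in $\frac12+\Z$. We have
\[
v(\fb)\le\min(2\zeta,\,2\beta_1+\beta_3)=\zeta+\beta_1+\tfrac12\beta_3-\big|\zeta-\beta_1-\tfrac12\beta_3\big|,
\]
and therefore
\[
a(v)-v(\fb)\ge\beta_2+\tfrac12\beta_3+\big|\zeta-\beta_1-\tfrac12\beta_3\big|.
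\]
If $\beta_3\ge2$, the right side is at least $\frac32$. If $\beta_3=1$, then each of its three terms is at least $\frac12$, because $\zeta-\beta_1\in\Z$. By Lemma \ref{sing}, $X$ is terminal.

The monomials $y_2$, $x_1x_2z$, $y_3$ and $uy_1$ have degrees $\kappa$, $\kappa$, $2\kappa$ and $3\kappa$, and their product involves every variable. Proposition \ref{crit}, with $w=u^2zy_2^{m-5}$, proves (T) for $n=4$.

For $n>4$, replace $\cx$ by $\cx\times W$, where $W$ is a product of $n-4$ curves of genus $2$. By the K\"unneth formula, restriction to the closed fiber still fails to be surjective for $m\ge5$. Since $K_W$ is globally generated, evaluation at a point of $W$ maps $R(\cx\times W)$ onto $R(\cx)$. So $R(\cx\times W)$ is not finitely generated.

\subsubsection{The example (K)}

Let $N=2$. We take the degrees
\[
\begin{array}{c|c|c|c}
x_1,x_2&u_1,u_2,u_3&y_1,y_2&z\\ \hline
(1,0)&(0,1)&(-1,2)&(-2,2)
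\end{array}
\]
together with $e=u_1^2$ and $\delta=(-3,10)$. Then $\dim X=5$ and $\kappa=(-1,1)$. The admissible monomials of degree $\delta$ include
\[
x_i^2y_j^5,\quad x_i^7z^5,\quad u_l^4y_j^3,\quad u_l^6x_iz^2 .
\]
So the base locus lies in $B$. Near $B$ the variety $P$ is smooth and $\fb\supset(y_1^3,y_2^3,z^2)$. With $\beta=\min(\beta_1,\beta_2)$ we get
\[
v(\fb)\le\min(3\beta,2\zeta)\le2\beta+\tfrac23\zeta<a(v).
\]
Both $v(\fb)$ and $a(v)$ are integers, so $X$ is canonical by Lemma \ref{sing}.

The sum of the two components of the degree is zero for $\kappa$ and for $z$, and it is positive for all other variables and for $g$. Hence $R(X)=\C[z]$, where $z$ is a section of $2K_X$. By Proposition \ref{crit}(i), no positive power of $z$ extends. This proves (K) for $n=5$, and for $n>5$ we take the product with an abelian variety. Theorem \ref{main} is proved.\qed

\subsection{Twisted forms on a smooth surface}

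The same regluing shows that the twisted extension theorems of \cite{tak-06,c,v} have no infinitesimal counterpart.

\begin{prop}\label{surface}
There are a smooth projective surface $X$, a deformation $\cx$ over $\C[t]/(t^2)$ and a line bundle $\ce$ satisfying hypothesis {\rm(i)} of Theorem \ref{ext-thm}, such that $K_X+E$ is big and some section of $2(K_X+E)$ does not extend.
\end{prop}

\begin{proof}
Take two fiber variables $u,z$ of degrees $(0,1)$ and $(-2,1)$, and let $e=u$. Let $X=P=\mathbb F_2$, and let $\cx$ be obtained by regluing $P$ itself with $\gamma$. Let $\ce$ have degree $(-1,3)$.

If $f$ is general of degree $(0,7)$, then $x_1z^2f$ has degree $(-3,9)$. By Lemma \ref{lift} it lifts to a section $\sigma$ of $\ce^3$. The divisor $\Delta$ has simple normal crossings and coefficients $\frac13,\frac23,\frac13$, so $(X,\Delta)$ is klt.

The bundle $K_X+E$ has degree $(-1,1)$. It is big, because $x_1x_2uz^3$ is a section of $4(K_X+E)$. Finally, $uz$ is a section of $2(K_X+E)$. As in Lemma \ref{obs}, if it extended then $u^2/(x_1x_2)$ would vanish in $Q$, which it does not.
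\end{proof}

\end{document}
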